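\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{CP}^1}

\begin{document}

\title{Small slope by counting blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a cut-and-paste proof of Monden's theorem that the slope inequality fails for Lefschetz fibrations over $S^2$ of every genus $g\geq 3$. No relation among Dehn twists is used, and the signature is a signed count of blow-ups.
\end{abstract}

\maketitle

\section{Introduction}

Donaldson \cite{Do} showed that a closed symplectic $4$-manifold carries a Lefschetz fibration after blowing up, and Gompf \cite{GS} showed that a Lefschetz fibration of genus at least two has symplectic total space. One may therefore ask which numerical restrictions on fibred complex surfaces survive for Lefschetz fibrations. This note concerns the lower bound for the slope.

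Let $f:X\to S^2$ be a Lefschetz fibration of genus $g\geq 2$ with $n>0$ singular fibers. Write $\sigma$ for the signature of $X$ and $e=4-4g+n$ for its Euler characteristic. The relative invariants of $f$ are
\begin{equation}\label{inv}
\chi_f=\frac{\sigma+e}{4}+g-1=\frac{\sigma+n}{4},\qquad
K_f^2=3\sigma+2e+8(g-1)=3\sigma+2n,
\end{equation}
and its \textit{slope} is $\lambda_f=K_f^2/\chi_f$. For holomorphic $f$, Xiao \cite{Xi} proved the \textit{slope inequality} $\lambda_f\geq 4-4/g$.

\begin{conj}[Hain; see \cite{ABKP}, Question 5.10]
The slope inequality remains true when $f$ is not assumed holomorphic.
\end{conj}

Miyachi and Shiga \cite{MS} showed that the analogous statement fails over bases of positive genus. Monden disproved the conjecture itself by the following theorem, for which we give a simpler proof.

\begin{thm}[Monden \cite{Mo}]\label{main}
For every $g\geq 3$, some simply connected non-spin $4$-manifold admits a genus-$g$ Lefschetz fibration $f$ over $S^2$ with
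\[
\lambda_f=4-\frac4g-\frac1{3g}.
\]
\end{thm}

(The statement in the 2012 preprint of \cite{Mo} misprints $4/g$ as $1/g$. The value above is the one proved there.) By Xiao's inequality, $f$ is not holomorphic. As in \cite{Mo}, iteration and fiber sums give further slopes.

\begin{cor}\label{more}
For every $g\geq 3$ and every rational $r$ with $0<r<1/2$, some simply connected $4$-manifold admits a genus-$g$ Lefschetz fibration over $S^2$ of slope $4-4/g-r/g$.
\end{cor}

Monden works in the mapping class group. He multiplies three conjugates of the hyperelliptic relator, rearranges the product by Hurwitz moves, and substitutes a lantern relation. The slope then comes from the known signature of the hyperelliptic fibration and from a theorem of Endo and Nagami \cite{EN}, which uses Meyer's cocycle to compute how a substitution changes the signature. (Alternatively, one can quote Endo and Gurtas \cite{EG}, who identify the substitution with a rational blow-up.) Later, Hamada, Kobayashi and Monden \cite{HKM} found counterexamples with $(-1)$-sections, \c{C}engel and Korkmaz \cite{CK} obtained slopes arbitrarily close to $2$, and Altun\"oz and \c{C}engel \cite{AC} did so with prescribed fundamental group. These constructions also depend on substituting relations and knowing their signatures.

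Our proof needs no relations among Dehn twists, no Hurwitz moves, and no result on the signature of a fibration or a substitution. It rests on one observation. The obvious way to give a product of two curves four disjoint $(-1)$-sections is to blow up four points. On $\PP\times\PP$ three points suffice, because the diagonal has square $2$. Call the resulting surfaces $A$ and $B$, and let $Y$ be $\PP\times\PP$ blown up at the $4g+4$ base points of a pencil of genus-$g$ curves. The manifold of Theorem~\ref{main} is
\[
X=(Y\sqcup Y\sqcup Y)\ominus(B\ominus A),
\]
where $\ominus$ means that we delete a common piece from two manifolds, reverse the orientation of the second, and glue. Signatures subtract under this operation, so $\sigma(X)$ can be read off from the formula.

Subtraction along singular fibers is taken from Endo, Korkmaz, Kotschick, Ozbagci and Stipsicz \cite{EKKOS}, who also glue surface bundles along sections. Sums of achiral fibrations along sections appear in \cite{BH} and \cite{GR}. The idea of starting from three copies of a fibration of slope $4-4/g$ is Monden's, and Remark~\ref{compare} explains how our pieces correspond to his words. We claim a simpler proof, and do not claim that the examples are new.

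\section{Preliminaries}

We allow critical points of both signs in the intermediate step of the construction.

\begin{defn}
Let $X$ be a closed oriented smooth $4$-manifold. A smooth surjection $f:X\to S^2$ with connected fibers is an \textit{achiral Lefschetz fibration} if each fiber contains at most one critical point, near which $f(z_1,z_2)=z_1z_2$ in suitable smooth charts. A singular fiber is \textit{positive} or \textit{negative} according as the chart on $X$ preserves or reverses orientation. It is \textit{nonseparating} if it stays connected when the critical point is deleted. We call $f$ a \textit{Lefschetz fibration} if all singular fibers are positive and none contains a $(-1)$-sphere.
\end{defn}

The last condition is automatic for nonseparating fibers, which contain no embedded spheres. Reversing the orientation of $X$ changes every sign. The orientation of $S^2$ plays no role, since complex conjugation preserves the orientation of $\mathbb{C}^2$ and reverses that of $\mathbb{C}$.

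We use four textbook facts. See \cite[Chapter 8]{GS}, and also \cite[\S2]{EKKOS} for (b) and \cite{La} for (d).

\begin{itemize}
\item[(a)] A section has a tubular neighborhood on which $f$ is a disk bundle, with Euler number the square of the section. So two sections of equal square have neighborhoods related by an orientation-preserving diffeomorphism covering the identity of $S^2$.
\item[(b)] Two positive nonseparating fibers of genus-$g$ fibrations have neighborhoods, each the preimage of a small disk, related by an orientation-preserving diffeomorphism covering a diffeomorphism of the disks. (Each is the union of the local model $z_1z_2$ and the product of a disk with a two-holed surface of genus $g-1$.)
\item[(c)] For a Lefschetz fibration $X\to S^2$ with regular fiber $F$, the map $\pi_1(F)\to\pi_1(X)$ is onto.
\item[(d)] In a generic pencil of hyperplane sections of a smooth projective surface, the members meet transversally at the base points, and each singular member has exactly one singular point, an ordinary node. Blowing up the base points gives a fibration over $\PP$ with positive singular fibers, of which the exceptional spheres are sections.
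\end{itemize}

\begin{defn}
Let $M$ and $M'$ be closed oriented $4$-manifolds, possibly disconnected. Let $\phi:N\to N'$ be an orientation-preserving diffeomorphism between compact codimension-zero submanifolds $N\subset M$ and $N'\subset M'$. The \textit{difference} along $\phi$ is the closed oriented manifold
\[
M\ominus M'=(M\setminus\operatorname{int}N)\ \cup_{\phi|\partial N}\ -(M'\setminus\operatorname{int}N'),
\]
where the minus sign denotes the opposite orientation.
\end{defn}

Signatures add when manifolds are glued along their boundaries (Novikov additivity, \cite[Chapter II]{Ki}). The contributions of $N$ and $N'$ cancel, so
\begin{equation}\label{sub}
\sigma(M\ominus M')=\sigma(M)-\sigma(M').
\end{equation}
The only other input on signatures is that a product of two curves blown up at $k$ points has signature $-k$.

The next fibration is classical. We verify the properties that we need.

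\begin{prop}\label{Y}
For $g\geq 2$ there is a genus-$g$ Lefschetz fibration $Y\to S^2$ with $\sigma(Y)=-4g-4$ and with $8g+4$ singular fibers, all nonseparating. The complement of any singular fiber is simply connected.
\end{prop}

\begin{proof}
Apply (d) to the very ample class of bidegree $(2,g+1)$ on $\PP\times\PP$, which has genus $g$ and square $4g+4$. The blow-up $Y$ at the base points has $\sigma=-4g-4$ and $e=4g+8$, so there are $8g+4$ singular fibers.

A separating fiber would be a union of two curves with intersection number $1$. Write their bidegrees as $(a,b)$ and $(2-a,g+1-b)$ with $a\leq 1$. The intersection number is $2b$ if $a=0$ and $g+1$ if $a=1$, and neither equals $1$.

Since $Y$ is simply connected, the fundamental group of the complement of a singular fiber is normally generated by meridians of that fiber. They are all conjugate, because the smooth part of the fiber is connected. One of them bounds a disk in an exceptional section, away from the fiber, so the group is trivial.
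\end{proof}

\section{Proofs of the main results}

Fix $g\geq 3$ and a smooth complex curve $C$ of genus $g-3$. We fiber each product of curves over its second factor, $\PP=\mathbb{C}\cup\{\infty\}=S^2$. Define two surfaces, each with four disjoint $(-1)$-sections.

\begin{itemize}
\item $B$ is $\PP\times\PP$ blown up at $(j,j)$ for $j=1,2,3$. The sections are the proper transforms of the three lines $\{j\}\times\PP$ and of the diagonal. The blow-ups separate the diagonal from the lines, and the squares become $0-1$ and $2-3$.
\item $A$ is $C\times\PP$ blown up at $(p_j,j)$ for $j=4,5,6,7$, where the $p_j\in C$ are distinct. The sections are the proper transforms of the four lines $\{p_j\}\times\PP$.
\end{itemize}

Thus $\sigma(B)=-3$ and $\sigma(A)=-4$. In the blow-up chart $(u,v)\mapsto(u,uv)$ the projection is $uv$. Hence each blow-up creates one positive singular fiber, made of the exceptional sphere and the proper transform of the old fiber. Some but not all of the four original sections pass through the blown-up point: two in the case of $B$, and one in the case of $A$. Therefore
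\begin{equation}\label{meet}
\text{each component of a singular fiber meets one of the four sections.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
\textit{Subtracting along sections.} By (a), we can form $Z=B\ominus A$ along neighborhoods of the four sections, by an identification covering the identity of $S^2$. Using collars that run along the fibers, we see that the two projections fit together to an achiral Lefschetz fibration $Z\to S^2$. A regular fiber consists of a four-holed sphere and a four-holed surface of genus $g-3$, glued along their boundaries, so it has genus $g$.

The fibers over $1,2,3$ are positive and those over $4,5,6,7$ are negative. All seven are nonseparating. Indeed, one half of such a fiber is smooth and connected, and by \eqref{meet} both components of the other half are attached to it.

\smallskip
\textit{Subtracting along fibers.} Take three copies of the fibration $Y$ of Proposition~\ref{Y}, and choose one singular fiber in each. By (b), we can identify neighborhoods of these with neighborhoods of the three positive fibers of $Z$, and form
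\[
X=(Y\sqcup Y\sqcup Y)\ominus Z.
\]
The identification preserves fibers, so $X$ has a genus-$g$ fibration $f$. Its base is a three-holed sphere capped by three disks, that is, $S^2$. Each copy of $Y$ contributes $8g+3$ positive fibers. The only other singular fibers are the four negative fibers of $Z$, which are now positive because the orientation of $Z$ has been reversed. All are nonseparating, so $f$ is a Lefschetz fibration.

\smallskip
\textit{The invariants.} Counting singular fibers and applying \eqref{sub} twice, we get
\begin{align*}
n&=3(8g+3)+4=24g+13,\\
\sigma(X)&=3\sigma(Y)-\sigma(B)+\sigma(A)=-3(4g+4)+3-4=-12g-13.
\end{align*}
By \eqref{inv}, $\chi_f=3g$ and $K_f^2=12g-13$. Hence $\lambda_f=4-4/g-1/(3g)$.

Let $V\subset X$ be what remains of one copy of $Y$. It is a deformation retract of the complement of a singular fiber in $Y$, so it is simply connected. It contains a regular fiber of $f$, so $\pi_1(X)=1$ by (c).

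Finally, $\sigma(X)$ is odd, and so is $b_2(X)$. An even unimodular form has even rank, being nondegenerate and alternating modulo $2$. Thus the intersection form of $X$ is odd, and $X$ is not spin.
\end{proof}

\begin{rem}\label{compare}
The following comparison is not used in the proofs. Blowing down the four sections of $B$ gives the pencil of conics on $\mathbb{CP}^2$, whose monodromy is well known to be the lantern relation (see \cite{AS}). So $Z$ is a geometric form of the lantern relator, and the count $\sigma(Z)=-3+4=1$ replaces the cocycle computation of \cite{EN}. The surface $Y$ takes the place of the hyperelliptic relator. The second subtraction does in one step the work of the conjugations, fiber sums, Hurwitz moves and substitution of \cite{Mo}. In terms of words, it is the familiar device of writing a left-handed twist as a product of right-handed ones.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{more}]
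Write $r=k/m$ with $k\geq 1$ and $m\geq 2k+1$. Put $X_0=Y$ and $X_i=(X_{i-1}\sqcup Y\sqcup Y)\ominus Z$, subtracting along fibers as above. Take the fiber sum of $X_k$ with $m-2k-1$ copies of $Y$, along regular fibers outside one copy of $V$. The result still contains $V$, so it is simply connected by (c). It has $n=m(8g+4)+k$ and $\sigma=-m(4g+4)-k$. By \eqref{inv}, $\chi_f=mg$ and $K_f^2=m(4g-4)-k$, which gives the stated slope.
\end{proof}

\end{document}
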